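\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{\bf A short proof of the strengthened\\ balanced set condition for the\\
bilinear forms graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be the bilinear forms graph $H_q(D,N-D)$, and let $E$ be the
projection onto the eigenspace of its second largest eigenvalue. For suitable
vertices $x,y$, Terwilliger and Williford split the neighbors of $x$ into six
sets $O_i$ and the neighbors of $y$ into six sets $O'_i$. They proved that each
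$E\widehat O_i-E\widehat O'_i$ is a multiple of $E\hat x-E\hat y$, and they
obtained a similar conclusion for iterated Norton products of $E\hat x$ and
$E\hat y$. We give a short, self-contained proof of both theorems, in which a
symmetry argument replaces the computation of the distances between $O_i$ and
$O'_j$. The same argument confirms their conjecture that the vectors
$E\widehat O_i$ span a subalgebra of the Norton algebra.
\end{abstract}

\section{Introduction}

The balanced set condition (BSC) is a family of linear dependencies in an
eigenspace of a distance-regular graph; our notation is explained in Sections~2
and~3. In \cite{QPchar}, Terwilliger showed that the BSC characterizes the
$Q$-polynomial property. In \cite{lewis}, Lewis applied it to bound the girth,
and in \cite{norton2}, Terwilliger applied it to the Norton algebra. In
\cite{TW}, prompted by the work of Seong on Grassmann graphs \cite{seong},
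Terwilliger and Williford found that the bilinear forms graph satisfies a finer
family of dependencies.
\medskip

\noindent Let us recall their two main theorems. Take vertices $x,y$ of
$\Gamma=H_q(D,N-D)$ at distance $k$, where
\begin{equation}\label{eq:hyp}
q\neq 2,\qquad N>2D\geq 6,\qquad 2\leq k\leq D-1.
\end{equation}
The vertex $y$ determines a partition $\{O_i\}_{i=1}^6$ of $\Gamma(x)$, and $x$
determines a partition $\{O'_i\}_{i=1}^6$ of $\Gamma(y)$; see
Definition~\ref{def:partition}. The first theorem \cite[Theorem~8.1]{TW} says
that
\[
E\widehat O_i-E\widehat O'_i=\lambda_i(E\hat x-E\hat y)\qquad(1\leq i\leq 6)
\]
for certain explicit scalars $\lambda_i$. The cases $i=1,6$ are instances of the
BSC. The second theorem \cite[Theorem~12.17]{TW}, called the \emph{bbalanced set
condition}, says that a Norton product
\[
E\hat z_1\star(E\hat z_2\star(\cdots\star E\hat z_n)),\qquad z_1,\ldots,z_n\in\{x,y\},
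\]
changes by a multiple of $E\hat x-E\hat y$ when $x$ and $y$ are exchanged.
\medskip

\noindent In \cite{TW} the first theorem is proved by computing a norm. The
computation requires the $6\times 6$ quotient matrix of the partition, and five
more $6\times 6$ matrices that record the distances between the sets $O_i$ and
$O'_j$. These matrices are derived from the tables in \cite{TWeq}. The second
theorem is then deduced with the help of the quotient matrix.
\medskip

\noindent Our proof needs none of these matrices. Place $x$ at the zero matrix.
Consider the vectors $v\in EV$ that are fixed by the row and column operations
preserving $y$, and also by the dilations $z\mapsto cz$, although these move
$y$. For such a vector, the Fourier coefficient at a rank one matrix $m$ takes a
single value $\lambda$ as long as $m\cdot y\neq 0$. The reflection
$\sigma:z\mapsto y-z$ multiplies this coefficient by $\psi(m\cdot y)$, where
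$\psi$ is an additive character, so the matrices with $m\cdot y=0$ contribute
nothing to $v-\sigma v$. It follows that $v-\sigma v=\lambda(E\hat x-E\hat y)$.
Both theorems are consequences of this observation, because $E\widehat O_i$ and
$E\hat x\star E\hat y$ are vectors of the above kind up to a multiple of
$E\hat y$.
\medskip

\noindent The argument gives slightly more. The second theorem holds without
\eqref{eq:hyp} and for every bracketing of the product. Also, the vectors
$E\widehat O_i$ span a subalgebra of the Norton algebra, as conjectured in
\cite[Section~11]{TW}.
\medskip

\noindent Several ingredients come from earlier work. The description of the
eigenspaces by characters is due to Delsarte \cite{delsarte}, and Huang
\cite{huang} used it to describe the Norton product. Seong \cite{seongFix,seong}
studied the vectors fixed by a two-vertex stabilizer in a Grassmann graph. Row
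and column operations are used in \cite[Section~6]{TWeq} to describe the
partition from which the sets $O_i$ arise. What we add is the use of the
dilations together with $\sigma$. No result of \cite{TWeq,TW} is assumed.
\medskip

\noindent Sections 2 and 3 give the background. Section 4 contains the symmetry
argument. In Section 5 we describe the sets $O_i$ by matrices. In Sections 6 and
7 we prove the main results, Theorems~\ref{thm:one} and~\ref{thm:two}. Section 8,
which is not needed for these theorems, settles the conjecture. Section 9 states
a problem.

\section{Preliminaries}

This section fixes our notation. Let $\Gamma$ be a distance-regular graph
\cite{bcn} with vertex set $X$, distance function $\partial$, and diameter $D$.
Write $\Gamma_i(z)$ for the set of vertices at distance $i$ from $z$, and
$\Gamma(z)=\Gamma_1(z)$. Let $\{\hat z\mid z\in X\}$ be the standard orthonormal
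basis of $V=\mathbb R^X$, and put $\widehat\Omega=\sum_{z\in\Omega}\hat z$ for
$\Omega\subseteq X$.
\medskip

\noindent Let $\theta_0>\cdots>\theta_D$ be the eigenvalues of the adjacency
matrix $A$, and let $E$ be the orthogonal projection onto the
$\theta_1$-eigenspace. It is a polynomial in $A$. The \emph{dual eigenvalues}
are defined by $\theta^*_i=|X|E_{z,w}$, where $\partial(z,w)=i$. The
\emph{Norton algebra} \cite{norton} is the space $EV$ with the commutative
product $u\star v=E(u\circ v)$, where $\circ$ is entrywise multiplication.
\medskip

\noindent An automorphism of $\Gamma$ acts on $V$ by permuting the standard
basis. It commutes with $E$ and respects $\circ$, so it induces an automorphism
of the Norton algebra.

\section{The bilinear forms graph $\Gamma$}

We now specify $\Gamma$ and recall how characters describe $EV$. Let
$\F={\rm GF}(q)$, with $q$ any prime power, and let $N\geq 2D\geq 2$. The graph
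$\Gamma=H_q(D,N-D)$ has the $D\times(N-D)$ matrices over $\F$ as its vertices,
and $\partial(z,w)={\rm rank}(z-w)$. It is distance-regular, with
\[
\theta_i=\frac{q^{N-i}-q^D-q^{N-D}+1}{q-1}\qquad(0\leq i\leq D);
\]
see \cite[Sections~8.4, 9.5]{bcn}. The translations are automorphisms of
$\Gamma$, and so are the maps
\begin{equation}\label{eq:aut}
z\mapsto P^tzQ,\qquad P\in{\rm GL}_D(\F),\quad Q\in{\rm GL}_{N-D}(\F).
\end{equation}
Among the latter are the \emph{dilations} $z\mapsto cz$ $(c\in\F^\times)$.
\medskip

\noindent Let $R=\Gamma(0)$ be the set of rank one matrices. Each of them can be
written in $q-1$ ways as $ab^t$, with nonzero $a\in\F^D$ and $b\in\F^{N-D}$. The
matrix $ab^t-a_1b_1^t$ has rank two exactly when both pairs $a,a_1$ and $b,b_1$
are linearly independent. Therefore
\begin{equation}\label{eq:adj}
\begin{gathered}
\text{distinct elements of $R$ are adjacent if and only if they have}\\
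\text{the same column space or the same row space.}
\end{gathered}
\end{equation}

\noindent Fix a nontrivial additive character $\psi$ of $\F$. For $m,z\in X$ and
$v\in V$ put
\[
m\cdot z=\sum_{i,j}m_{ij}z_{ij},\qquad\qquad
\chi_m(v)=\sum_{z\in X}v_z\,\psi(m\cdot z).
\]
Fourier inversion on the additive group $X$ reads
\begin{equation}\label{eq:inv}
|X|\,v_z=\sum_{h\in X}\chi_h(v)\,\psi(-h\cdot z).
\end{equation}

\begin{lemma}\label{lem:fourier} {\rm (See \cite{delsarte,huang}.)}
\begin{enumerate}
\item[\rm (i)] For $v\in V$ we have $\chi_m(Ev)=\chi_m(v)$ if $m\in R$, and
$\chi_m(Ev)=0$ otherwise. Thus a vector $v\in EV$ is determined by the numbers
$\chi_m(v)$ $(m\in R)$.
\item[\rm (ii)] For $u,v\in EV$ and $m\in R$,
\[
|X|\,\chi_m(u\star v)=\sum_{h\in R\cap\Gamma(m)}\chi_{m-h}(u)\,\chi_h(v).
\]
\item[\rm (iii)] $\theta^*_i=\theta_i$ for $0\leq i\leq D$.
\end{enumerate}
\end{lemma}
\begin{proof}
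Let $m$ have rank $i$. The sum of $\psi(a^tmb)$ over all $a\in\F^D$ and
$b\in\F^{N-D}$ is $q^{N-i}$, since the sum over $b$ vanishes unless $a^tm=0$.
Removing the terms with $a=0$ or $b=0$ and dividing by $q-1$, we get
\begin{equation}\label{eq:sum}
\sum_{z\in R}\psi(m\cdot z)=\theta_i.
\end{equation}
Hence $\chi_m(Av)=\theta_i\chi_m(v)$. This gives (i), as $E$ is a polynomial in
$A$ with value $1$ at $\theta_1$ and $0$ at the other eigenvalues. For (ii),
substitute \eqref{eq:inv} into $\chi_m(u\circ v)=\sum_zu_zv_z\psi(m\cdot z)$ and
use (i). For (iii), take $v=E\hat w$ in \eqref{eq:inv} and use (i) and
\eqref{eq:sum}.
\end{proof}

\section{The subspace $S$}

From now on $x,y$ are distinct vertices of $\Gamma$, and $k=\partial(x,y)$. Our
aim in this section is to find a subspace of $EV$ on which exchanging $x,y$
changes every vector by a multiple of $E\hat x-E\hat y$. After applying an
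automorphism, we may assume that
\[
x=0,\qquad\qquad y=\begin{pmatrix}I_k&0\\0&0\end{pmatrix}.
\]
The involution $\sigma:z\mapsto y-z$ is an automorphism of $\Gamma$ that
exchanges $x$ and $y$. By Lemma~\ref{lem:fourier}(i),
\begin{equation}\label{eq:xy}
\chi_m(E\hat x)=1,\qquad\chi_m(E\hat y)=\psi(m\cdot y)\qquad(m\in R).
\end{equation}

\begin{definition}\label{def:S}
Let $G$ be the group of maps \eqref{eq:aut} that fix $y$. Let $S_0$ consist of
the vectors in $EV$ that are fixed by $G$ and by every dilation. Put
\[
S=S_0+\Span\{E\hat y\}.
\]
\end{definition}

\noindent Note that $E\hat x\in S_0$. By Lemma~\ref{lem:fourier}(i), a $G$-fixed
vector $v\in EV$ lies in $S_0$ if and only if
\begin{equation}\label{eq:test}
\chi_{cm}(v)=\chi_m(v)\qquad(m\in R,\ c\in\F^\times).
\end{equation}

\begin{proposition}\label{prop:key}
For every $v\in S$ we have $v-\sigma v\in\Span\{E\hat x-E\hat y\}$. In
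particular, $\sigma S=S$.
\end{proposition}
\begin{proof}
The first assertion is clear for $v=E\hat y$, so let $v\in S_0$. Let $e\in R$
have $(1,1)$-entry $1$ and all other entries $0$, and put $\lambda=\chi_e(v)$.
This number is real, since $\overline\lambda=\chi_{-e}(v)=\lambda$. We claim that
\begin{equation}\label{eq:const}
\chi_m(v)=\lambda\qquad\text{whenever $m\in R$ and $m\cdot y\neq0$.}
\end{equation}
By \eqref{eq:test} we may assume that $m=ab^t$ with $m\cdot y=a^tyb=1$. Let the
columns of $P$ be $a$ followed by a basis of $\{p\mid p^tyb=0\}$. Let the columns
of $Q$ be $b$ followed by a basis of $\{s\mid a^tys=0\}$. Then $P,Q$ are
invertible and $P^tyQ={\rm diag}(1,y_1)$, where $y_1$ has rank $k-1$. Choose the
two bases so that $y_1$ is in rank normal form. Then $g:z\mapsto P^tzQ$ lies in
$G$, and $e\cdot g(z)=a^tzb=m\cdot z$ for all $z$. Hence
$\chi_m(v)=\chi_e(gv)=\lambda$, proving \eqref{eq:const}.

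Now let $m\in R$ be arbitrary. We have
$\chi_m(\sigma v)=\psi(m\cdot y)\chi_{-m}(v)$ and $\chi_{-m}(v)=\chi_m(v)$, so
\[
\chi_m(v-\sigma v)=\bigl(1-\psi(m\cdot y)\bigr)\chi_m(v)
=\bigl(1-\psi(m\cdot y)\bigr)\lambda.
\]
The last equality holds by \eqref{eq:const} if $m\cdot y\neq0$, and both sides
vanish if $m\cdot y=0$. By \eqref{eq:xy} and Lemma~\ref{lem:fourier}(i) we
conclude that $v-\sigma v=\lambda(E\hat x-E\hat y)$. Finally, $\sigma S=S$
because $E\hat x-E\hat y\in S$.
\end{proof}

\section{The $y$-partition of $\Gamma(x)$}

In this section and the next we assume \eqref{eq:hyp}. We recall the definition
of the sets $O_i$ and translate it into the language of matrices.

\begin{definition}\label{def:partition} (See \cite[Section~6]{TW}.)
Put $O_1=\Gamma(x)\cap\Gamma_{k-1}(y)$ and $O_6=\Gamma(x)\cap\Gamma_{k+1}(y)$.
For $i=2,3,4,5$, let $O_i$ be the set of $z\in\Gamma(x)\cap\Gamma_k(y)$ for which
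the pair $(|\Gamma(z)\cap O_1|,\,|\Gamma(z)\cap O_6|)$ equals, respectively,
\begin{equation}\label{eq:pairs}
(2q^{k-1},0),\quad(2q^{k-1}-1,0),\quad(q^{k-1},q^D-q^k),\quad(q^{k-1},q^{N-D}-q^k).
\end{equation}
These six sets form the \emph{$y$-partition of $\Gamma(x)$}. The sets $O'_i$ are
defined in the same way with $x,y$ exchanged.
\end{definition}

\noindent The definition refers only to the graph and to $x,y$. Therefore $G$
preserves each $O_i$, and $O'_i=\sigma(O_i)$.
\medskip

\noindent Let $U\subseteq\F^D$ and $W\subseteq\F^{N-D}$ be the column space and
row space of $y$. We identify each of them with $\F^k$, using the first $k$
coordinates.

\begin{lemma}\label{lem:cells}
The set $O_i$ consists of the matrices $z=ab^t\in R$ described in column $i$
below.
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
a\in U&{\rm yes}&{\rm yes}&{\rm yes}&{\rm yes}&{\rm no}&{\rm no}\\
b\in W&{\rm yes}&{\rm yes}&{\rm yes}&{\rm no}&{\rm yes}&{\rm no}\\
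z\cdot y&1&0&\neq0,1&{\rm any}&{\rm any}&{\rm any}
\end{array}
\]
In particular, the dilations preserve each of $O_1\cup O_3$, $O_2$, $O_4$, $O_5$,
$O_6$.
\end{lemma}
\begin{proof}
If $a\notin U$ then $y-z$ has row space $W+\F b$, and if $b\notin W$ then it has
column space $U+\F a$. In the remaining case $y-z$ vanishes outside the block
$I_k-ab^t$, which has rank at least $k-1$ and determinant $1-z\cdot y$. So
$\partial(y,z)$ is $k-1$ in column 1, is $k+1$ in column 6, and is $k$ otherwise.
This identifies $O_1$ and $O_6$.

Let $z$ belong to one of columns 2--5. By \eqref{eq:adj}, its neighbors in $R$
are the matrices other than $z$ in the two families $\{ab_1^t\mid b_1\neq0\}$ and
$\{a_1b^t\mid a_1\neq0\}$. We count their members in $(O_1,O_6)$. The first
family gives $(q^{k-1},0)$ if $a\in U$, and $(0,q^{N-D}-q^k)$ if not. The second
gives $(q^{k-1},0)$ if $b\in W$, and $(0,q^D-q^k)$ if not. The families overlap
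in $\F^\times z$, which gives $(1,0)$ in column 3 and $(0,0)$ in columns 2, 4, 5.
By inclusion--exclusion we obtain the four distinct pairs \eqref{eq:pairs}, in
order.
\end{proof}

\section{Strengthening the balanced set condition}

We now show that Proposition~\ref{prop:key} applies to the vectors
$E\widehat O_i$. Only $O_1$ needs attention; compare \cite[Lemma~7.4]{TW}.

\begin{lemma}\label{lem:inS}
We have $E\widehat O_i\in S$ for $1\leq i\leq6$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cells}, $S_0$ contains $E\widehat O_1+E\widehat O_3$ and
$E\widehat O_i$ for $i=2,4,5,6$. It is therefore enough to check \eqref{eq:test}
for the $G$-fixed vector $v=q^{1-k}E\widehat O_1-E\hat y$.

Let $m\in R$, and let $m_0$ be its upper left $k\times k$ block. The elements of
$O_1$ are listed once each as $ab^t$, where $b$ runs over representatives of the
lines (one-dimensional subspaces) of $\F^k$, and $a$ runs over the affine
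hyperplane $a^tb=1$. On this hyperplane, the function $a\mapsto a^tm_0b$ is the
constant $\mu$ if $m_0b=\mu b$, and takes every value equally often if
$m_0b\notin\F b$. Hence
\[
q^{1-k}\chi_m(\widehat O_1)=\sum_{\ell}\psi(\mu_\ell),
\]
where $\ell$ runs over the $m_0$-invariant lines and $\mu_\ell$ is the eigenvalue
of $m_0$ on $\ell$. Let $\nu(m)$ be the number of these lines. The matrix $m_0$
has rank at most one and trace $m\cdot y$. So every $\mu_\ell$ is zero, except
that if $m\cdot y\neq0$ then the column space of $m_0$ has eigenvalue $m\cdot y$.
In either case the sum equals $\nu(m)-1+\psi(m\cdot y)$. By \eqref{eq:xy} we get
$\chi_m(v)=\nu(m)-1$, which is unchanged when $m$ is replaced by $cm$.
\end{proof}

\begin{theorem}\label{thm:one} {\rm (\cite[Theorem~8.1]{TW}.)}
Assume \eqref{eq:hyp}. Put $d_1=k-1$, $d_6=k+1$, and $d_i=k$ for $2\leq i\leq5$.
Then for $1\leq i\leq6$,
\[
E\widehat O_i-E\widehat O'_i=\lambda_i(E\hat x-E\hat y),\qquad\qquad
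\lambda_i=|O_i|\,\frac{\theta^*_1-\theta^*_{d_i}}{\theta^*_0-\theta^*_k}.
\]
\end{theorem}
\begin{proof}
We have $E\widehat O'_i=\sigma E\widehat O_i$, so by Proposition~\ref{prop:key}
and Lemma~\ref{lem:inS} the first equation holds for some scalar $\lambda_i$. The
set $O'_i$ consists of $|O_i|$ vertices at distance $d_i$ from $x$. Comparing
$x$-coordinates therefore gives
$|O_i|(\theta^*_1-\theta^*_{d_i})=\lambda_i(\theta^*_0-\theta^*_k)$, and
$\theta^*_0\neq\theta^*_k$ by Lemma~\ref{lem:fourier}(iii).
\end{proof}

\section{The Norton algebra}

In this section we apply Proposition~\ref{prop:key} to Norton products. The sets
$O_i$ play no role, and we do not assume \eqref{eq:hyp}.

\begin{proposition}\label{prop:alg}
We have $S\star S\subseteq S$.
\end{proposition}
\begin{proof}
The subspace $S_0$ is a subalgebra, being the fixed space of a set of algebra
automorphisms. Consider the $G$-fixed vector
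$v=|X|\,E\hat x\star E\hat y+E\hat y$. By Lemma~\ref{lem:fourier}(ii) and
\eqref{eq:xy}, for $m\in R$ we have
\[
\chi_m(v)=\sum_{h\in\{m\}\cup(R\cap\Gamma(m))}\psi(h\cdot y).
\]
By \eqref{eq:adj}, the range of summation depends only on the row and column
spaces of $m$. So \eqref{eq:test} holds and $v\in S_0$. Thus
$E\hat x\star E\hat y\in S$. Since $E\hat x\in S_0$, it follows that
$E\hat x\star S\subseteq S$. Applying $\sigma$ gives $E\hat y\star S\subseteq S$.
Together with $S_0\star S_0\subseteq S_0$, this proves the result.
\end{proof}

\noindent Under the assumption \eqref{eq:hyp}, the first assertion below is
\cite[Theorem~12.17]{TW}.

\begin{theorem}\label{thm:two}
Let $x,y$ be any two distinct vertices of $\Gamma$. Let $n\geq1$, and let
$\{z_i,w_i\}=\{x,y\}$ for $1\leq i\leq n$. Then
\[
E\hat z_1\star(E\hat z_2\star(\cdots\star E\hat z_n))
-E\hat w_1\star(E\hat w_2\star(\cdots\star E\hat w_n))
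\]
lies in $\Span\{E\hat x-E\hat y\}$. The same holds for any other bracketing, used
in both products.
\end{theorem}
\begin{proof}
The first product $v$ lies in $S$ by Proposition~\ref{prop:alg}, and the second
product is $\sigma v$. Apply Proposition~\ref{prop:key}.
\end{proof}

\section{More about the subspace $S$}

Assume \eqref{eq:hyp} again. In \cite{TW} the letter $S$ stands for the span of
the vectors $E\widehat O_i$, and ${\rm Sym}(S)$ stands for the span of the
vectors $E\widehat O_i-\lambda_iE\hat x$. It is conjectured in
\cite[Section~11]{TW} that both spans are closed under $\star$. To deduce this,
we check that the two meanings of $S$ agree.

\begin{lemma}\label{lem:basis} {\rm (See \cite[Lemma~5.2]{TW}.)}
The set $\{E\hat z\mid z\in R\}$ is a basis of $EV$.
\end{lemma}
\begin{proof}
We have $\dim EV={\rm tr}\,E=\theta^*_0=|R|$. Let $B_1,B_2,B_0$ be the
$(0,1)$-matrices of the equivalence relations on $R$ given by equal column
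spaces, equal row spaces, and both. Let $J$ be the all-ones matrix. By
\eqref{eq:adj} and Lemma~\ref{lem:fourier}(iii), the Gram matrix of the given
vectors is $|X|^{-1}$ times
\[
\theta_2J+q^{N-2}(B_1+B_2)+q^{N-2}(qI-B_0).
\]
The first two terms are positive semidefinite, as $\theta_2>0$. The third is
positive definite, as $B_0$ is a direct sum of all-ones blocks of order $q-1$.
\end{proof}

\begin{corollary}\label{cor:conj}
The vectors $\{E\widehat O_i\}_{i=1}^6$ form a basis of the subspace $S$ from
Definition~\ref{def:S}. Both $S$ and ${\rm Sym}(S)$ are subalgebras of the Norton
algebra.
\end{corollary}
\begin{proof}
Take $M\in{\rm GL}_k(\F)$. Let $\alpha$ and $\beta$ be any invertible linear maps
of $\F^D$ and $\F^{N-D}$ that restrict to $M$ on $U$ and to $(M^t)^{-1}$ on $W$.
Then $z\mapsto\alpha z\beta^t$ lies in $G$. By Lemma~\ref{lem:cells}, these maps
are transitive on each of $O_4,O_5,O_6$. On $O_1\cup O_2\cup O_3$ they act by
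conjugation, and rank one $k\times k$ matrices of equal trace are conjugate. So
the group generated by $G$ and the dilations has five orbits on $R$, namely
$O_1\cup O_3$, $O_2$, $O_4$, $O_5$, $O_6$. By Lemma~\ref{lem:basis},
$\dim S_0=5$, whence $\dim S\leq6$. The six sets $O_i$ are nonempty by
\eqref{eq:hyp} and Lemma~\ref{lem:cells}, so the first assertion follows from
Lemmas~\ref{lem:inS} and~\ref{lem:basis}.

By Theorem~\ref{thm:one}, $\sigma$ fixes ${\rm Sym}(S)$ pointwise. Moreover
$S={\rm Sym}(S)+\Span\{E\hat x\}$, and $\sigma$ does not fix $E\hat x$. Hence
${\rm Sym}(S)$ is the fixed space of $\sigma$ on $S$. The second assertion now
follows from Proposition~\ref{prop:alg}.
\end{proof}

\section{Directions for future research}

Terwilliger and Williford \cite[Problem~13.1]{TW} ask for $Q$-polynomial
distance-regular graphs in which the bbalanced set condition holds for all pairs
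of distinct vertices. By Theorem~\ref{thm:two}, the bilinear forms graphs are
examples.

\begin{problem}
The alternating forms graphs and the Hermitian forms graphs are also Cayley
graphs of abelian groups, so characters and the reflection $\sigma$ are available
for them. Decide whether they have a subspace with the properties in
Propositions~\ref{prop:key} and~\ref{prop:alg} that contains $E\hat x$ and
$E\hat y$.
\end{problem}

\end{document}
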